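# Long-lived density waves of strongly interacting fermions in an arbitrarily weak quasi-random lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the lifetime of a charge density wave of interacting fermions in an infinite one-dimensional quasi-random lattice, in the limit of strong interactions. When most atoms sit on randomly placed doubly occupied sites, no critical disorder is required. For every nonzero potential, the imbalance stays close to one up to times exp[c ln²(1/s)/ln ln(1/s)], where s is the small density of unpaired atoms. When doubly occupied sites are instead rare, with density p, the imbalance survives up to times exp(c/p) for every potential above the Aubry-André threshold, and transport is subdiffusive at all times. Neither result treats the tunneling as a perturbation.

**Introduction.** An isolated system that thermalizes forgets where its particles started. Schreiber et al. [1] showed that interacting fermions in a quasi-random optical lattice can retain this information. Above a critical disorder strength, a charge density wave (CDW) survived for tens of tunneling times. At strong interactions the surviving order depended on the number of doubly occupied sites (doublons).

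Ref. [1] treated two limits of this dependence. Without doublons, infinitely strong interactions give free fermions. An isolated doublon, by contrast, tunnels slowly and is easily localized. Neither argument covers a mixture, because a singly occupied site (singlon) displaces a doublon at the bare tunneling rate, however strong the interaction is.

Rigorous work has so far addressed other regimes. Many-body localization of random spin chains follows at strong disorder from a level-statistics assumption [2–4], and holds unconditionally for chains with heavy-tailed weak links [4]. Slow relaxation and anomalous transport are also proved for strong random fields [5,6]. For quasi-random potentials, localization of the interacting ground state is known [7], and a superpolynomial suppression of information spreading was recently obtained for weakly coupled spins [8]. In all these cases the terms that move particles are small compared with the disorder.

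In this paper we remove that restriction at strong interactions, for both small and large doublon fractions. We find in particular that doublons extend long-lived memory to potentials so weak that every single-particle state is extended.

The Hamiltonian is that of Ref. [1],

$$
H=-J\sum_{x,\sigma}\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.}\big)+\sum_xV_xn_x+U\sum_xn_{x\uparrow}n_{x\downarrow},\qquad V_x=\Delta\cos(2\pi\beta x+\phi),\tag{1}
$$

with $n_x=n_{x\uparrow}+n_{x\downarrow}$. We set $\hbar=J=1$, so the single-particle transition lies at $\Delta=2$. We assume that $\beta$ is Diophantine: $|\sin\pi\beta k|\ge\kappa k^{-\nu}$ for all integers $k\ge1$, with some $\kappa>0$ and some integer $\nu\geq1$. Almost every $\beta$ has this property.

**Protocol.** Initially all odd sites are empty. Each even site independently holds a doublon with probability $p$, a singlon of random spin with probability $s$, and otherwise no atom (a hole). The mean occupation of an even site is $\rho=s+2p$. In the thermodynamic limit the imbalance is

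$$
\mathcal I(t)=\frac{\mathbb E\,\langle n_0(t)-n_1(t)\rangle}{\rho},\tag{2}
$$

where $\mathbb E$ averages over the initial configuration and over a uniform phase $\phi$. Thus $\mathcal I(0)=1$.

For $|U|\to\infty$ the densities evolve under $H_\infty$, the part of the tunneling and potential terms that conserves the doublon number. We write $\mathcal I_\infty$, $\mathcal I_U$ and $\mathcal I_0$ for the imbalance at infinite, finite and zero interaction. Apart from the conserved interaction energy, the initial state has the energy density of infinite temperature.

**Results.** Under $H_\infty$ a singlon can exchange places with a neighboring hole or doublon. The sequence of holes and doublons, read from left to right, is therefore conserved. We denote it by $\eta_m$, with $\eta_m=+1$ for a doublon and $\eta_m=-1$ for a hole. The singlon positions $y_1<y_2<\dots$ then evolve with

$$
H_\infty=K+\sum_jW_j(y_j),\qquad W_j(y+1)-W_j(y)=\eta_{y+1-j}\,(V_y-V_{y+1}),\tag{3}
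$$

where $K$ is nearest-neighbor hopping of impenetrable particles.

Without doublons $W_j=V$, which is the mapping of Ref. [1]. With randomly placed doublons, each $W_j$ is a random walk. A moving singlon shifts the pattern behind it, and the energy of this string grows like the square root of its length. It eventually exceeds the singlon bandwidth, however small $\Delta$ is.

*Result 1 (dilute singlons).* Fix any $\Delta>0$ and $0<p<1$. There are constants $c,C>0$ such that, for all sufficiently small $s$,

$$
\mathcal I_\infty(t)\ge1-Cs^{3/4}\qquad\text{for}\qquad 0\le t\le\exp\!\left[\frac{c\,\ln^2(1/s)}{\ln\ln(1/s)}\right].\tag{4}
$$

The lifetime thus exceeds every power of $1/s$. For comparison, singlons are ballistic at $\Delta=0$, and each passage shifts the pattern by one site. One then expects the CDW to decay in a time of order $1/s$.

The main difficulty in proving (4) is that colliding singlons exchange energy, so a group can pass barriers that stop each member. We show that a group of $k$ singlons is still confined, within a distance that grows exponentially with $k$, and that large groups are rare. The incommensurability is essential here: for $\beta=a/q$, a closely packed group of $q$ singlons feels no potential.

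String potentials are familiar from holes in antiferromagnets [9], and the ordering of particles is a standard tool at infinite $U$ [10]. Localization of singlons by doublons was found numerically for random interactions [11]. The related effect of a random magnetic field has been studied numerically in $t$-$J$ and impenetrable-fermion chains [12]. Our induction on the number of particles follows the strategy of multi-particle Anderson localization [13]. To our knowledge, Result 1 and its mechanism are new for the Hamiltonian (1).

*Result 2 (dilute doublons).* Fix $\Delta>2$. There is a constant $C$ such that the following hold for $0<p\le\frac12$ and every admissible $s$.

(i) For all $t\ge0$,

$$
|\mathcal I_\infty(t)-\mathcal I_0(t)|\le C\,\frac p\rho\,\ln\frac{2+t}{p}.\tag{5}
$$

(ii) Restrict the initial state to a finite cloud of any size, and let $t\ge2$. With probability at least $1-C/t$, the number of atoms to the left of a given bond has changed at time $t$ by at most $C\,t^{Cp}\ln^2t$.

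The probability in (ii) includes the phase, the initial configuration and the measurement outcome.

We also verify below that averages of $\mathcal I_0$ over long time windows converge to a value $\bar{\mathcal I}_0>0$ for every $\Delta>2$. At fixed $s>0$ and small $p$, the windowed imbalance therefore stays above $\bar{\mathcal I}_0/2$ up to times $e^{c/p}$. For small $p$, part (ii) also excludes diffusion at arbitrarily late times.

Krause et al. [14] showed that a single doublon can thermalize its surroundings, and pointed out that holes eventually block its motion. We turn this observation into a bound at positive doublon density. Non-interacting stretches have been used as rigorous barriers in chains with interactions on fixed, sparse sites [15]. Here the interacting objects move, and the barriers are rare stretches of the conserved pattern. This is a rigorous instance of rare regions supplied by the initial state, which were proposed as a source of slow dynamics in Ref. [16].

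*Result 3 (finite interaction).* For $|U|\ge2$, $t\geq0$ and any $\Delta$,

$$
|\mathcal I_U(t)-\mathcal I_\infty(t)|\le\frac{C\,(1+t+\ln|U|)^3}{\rho\,|U|}.\tag{6}
$$

The bounds (4) and (5) therefore carry over to the Hamiltonian (1), with either sign of $U$, as long as $t\ll|U|^{1/3}$.

**Conclusion.** We have bounded the CDW lifetime at both ends of the doublon-fraction axis of the strongly interacting chain. With few doublons, the single-particle threshold suffices for an exponentially long lifetime. With few singlons, every nonzero potential suffices for a superpolynomial one.

These results do not establish localization for infinite times. They also leave open intermediate doublon fractions, moderate interactions, and times of order $|U|$, on which doublon-hole exchange and spin-mediated transport [17] can act. The constants are not optimized for comparison with data. A qualitative test would be to load mostly doublons at $\Delta<2$ and compare the decay of the imbalance with and without the weak potential.

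## Supplementary Material

**Conventions.** The constants $c,C,v$ depend only on $\Delta$ and $\beta$, and in the proof of Result 1 also on $p$. We use the Lieb-Robinson bound [18] in the following form. Consider a nearest-neighbor fermionic Hamiltonian with uniformly bounded, possibly time-dependent terms. Changing the Hamiltonian or the initial configuration outside $[-\Lambda,\Lambda]$ changes $\langle n_0(t)\rangle$ and $\langle n_1(t)\rangle$ by at most $Ce^{vt-\Lambda}$.

**Mapping to ordered singlons.** Consider a configuration with finitely many singlons $y_1<\dots<y_M$, and let $N(x)$ count those on sites $\le x$. Give the hole or doublon on site $x$ the label $m=x-N(x)$.

The only hops that conserve the doublon number exchange a singlon with an adjacent hole or doublon. They preserve the labels, the values $\eta_m$ and the sequence of singlon spins. In the site-ordered Fock basis their amplitude is $-1$ for a hole and $+1$ for a doublon. Multiplying each basis state by $(-1)^{\text{total displacement of the doublons}}$ makes all amplitudes $-1$.

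When singlon $j$ moves from $y$ to $y+1$, the object with label $y+1-j$ moves from $y+1$ to $y$. The potential energy changes by $\eta_{y+1-j}(V_y-V_{y+1})$. This proves (3), up to an additive constant. The operator is self-adjoint, since $K$ is bounded and the potential is diagonal.

For a group of consecutive singlons $j+1,\dots,j+k$, define the energy of the closely packed configuration starting at $a$,

$$
\Phi(a)=\sum_{i=1}^kW_{j+i}(a+i-1).
$$

By (3),

$$
\Phi(a+1)-\Phi(a)=\eta_{a-j}(V_a-V_{a+k})=2\Delta\,\eta_{a-j}\sin(\pi\beta k)\sin(2\pi\beta a+\pi\beta k+\phi).\tag{7}
$$

**Dilute singlons: scales and typical initial states.** We fix $\phi$; all estimates are uniform in it. Let $\mathcal L=\ln(1/s)$ be large, and define

$$
n=\Big\lfloor\frac{\mathcal L}{16(2\nu+9)\ln\mathcal L}\Big\rfloor,\quad T=s^{-n/8},\quad\Lambda=\lceil T^2\rceil,\quad\ell=\lceil\mathcal L^3\rceil,\quad R_k=\ell^{(2\nu+9)k}.
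$$

Then $n\le\ell$ and $R_n\le s^{-1/4}$, and $T$ is at least the time in (4) for a suitable $c$. Any fixed power of $\Lambda$ or of $R_n^{\,n}$ is $e^{O(\mathcal L^2)}=e^{o(\ell)}$.

Put $p'=p/(1-s)$. Replace each singlon outside $[-\Lambda,\Lambda]$ by a doublon with probability $p'$, and by a hole otherwise. For $t\le T$ this changes the densities on sites 0 and 1 by at most $s$. There are now $M\le2\Lambda+1$ singlons.

Except with probability $C\Lambda s^{(n+1)/2}\le s$, the following holds:

(A) Every interval of $\lfloor s^{-1/2}\rfloor$ sites initially contains at most $n$ singlons.

Condition on singlon positions that satisfy (A). The $\eta_m$ are then independent. A label that starts on an odd site has $\eta_m=-1$. A label that starts on an even site has $\eta_m=+1$ with probability $p'$. The two kinds alternate, except for one defect at each singlon. By (A), any $R_n$ consecutive labels contain at most $n$ defects.

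We claim that, except with probability $s$, two further properties hold on $[-2\Lambda,2\Lambda]$ for all $1\le k\le n$, all singlons and all groups of size $k$. We abbreviate $r=R_{k-1}$.

(B) If $|x-x'|\le12\ell r$, then $|W_j(x)-W_j(x')|\le C\ell\sqrt r$.

(C) Every interval of $\lfloor R_k/2\rfloor$ sites contains $a,a'$ with $|\Phi(a)-\Phi(a')|\ge2\ell^3\sqrt r$.

*Proof of (B).* The mean of $\eta_m$ is $p'-1\pm p'$, with a sign that alternates between defects. The sum of $V_y-V_{y+1}$ over an interval telescopes. The sum of $(-1)^y(V_y-V_{y+1})$ is at most $2\Delta/|\cos\pi\beta|$ in modulus. Hence the mean of $W_j(x)-W_j(x')$ is at most $C(n+1)$ in modulus. By Hoeffding's inequality, the deviation from the mean exceeds $C\sqrt{\ell\cdot12\ell r}$ with probability at most $2e^{-\ell}$.

*Proof of (C).* Take a block of $b=\ell^{2\nu+7}r$ steps in (7). It contains at least $b/4$ pairs of labels $m,m+2$ that both start on even sites. Each label lies in at most two such pairs, and

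$$
\sin^2\theta+\sin^2(\theta+4\pi\beta)\ge1-|\cos4\pi\beta|>0 .
$$

The increment of $\Phi$ over the block therefore has variance at least $ck^{-2\nu}b\ge c\,\ell^7r$. It is a sum of independent bounded terms. By the Berry-Esseen theorem, its modulus is below $2\ell^3\sqrt r$ with probability at most $C\ell^{-1/2}\le e^{-1}$. The interval in (C) contains $\ell$ disjoint blocks, which are independent, so it fails with probability at most $e^{-\ell}$.

There are only $e^{o(\ell)}$ choices of $k$, $j$ and positions. A union bound proves the claim.

**Confinement of a group of singlons.** Assume (A)–(C). For a group of $k$ consecutive singlons, let $H_g$ be the operator (3) for that group alone, acting on ordered $k$-tuples. Write $W(x)$ for its potential and $G(y,y')=\langle y|(H_g-z)^{-1}|y'\rangle$, with $z=E+i/T$. Distances between configurations are measured in the maximum norm. Put

$$
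\Lambda_k=\Lambda+1+\sum_{k<i\le n}R_i\le2\Lambda .
$$

*Lemma.* For every $k\le n$, every group of size $k$ and every real $E$,

$$
|G(y,y')|\le e^{-\ell}\qquad\text{if }y\in[-\Lambda_k,\Lambda_k]^k\text{ and }|y-y'|\ge R_k.\tag{8}
$$

*Proof.* We use induction on $k$. Let $r=R_{k-1}$ and $\psi=G(\cdot,y')$, so that $|\psi|\le T$. If $\chi$ is the indicator of a finite set not containing $y'$, then

$$
(H_g-z)\chi\psi=[K,\chi]\psi.\tag{9}
$$

Call a configuration $x$ *forbidden* if $|W(x)-E|\ge4k$. Call it *split* if one of its gaps $x_{i+1}-x_i$ exceeds $2r+4$. For $k=1$ no configuration is split.

We first show that every forbidden or split $x$ with $|x-y|<R_k-r-1$ satisfies

$$
|\psi(x)|\le\tfrac12\max_{|x'-x|\le r+1}|\psi(x')|.\tag{10}
$$

For forbidden $x$, this follows from $(H_g-z)\psi(x)=0$, because $x$ has at most $2k$ neighbors.

For split $x$, divide the group at the large gap into parts $A$ and $B$. Let $\chi$ be the indicator of the ball of radius $r$ around $x$. On functions supported in this ball, $H_g$ acts as $H_A\otimes1+1\otimes H_B$. Let $G'$ be the Green function of the latter operator. Then (9) gives

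$$
\psi(x)=\sum_{x'}G'(x,x')\,([K,\chi]\psi)(x'),
$$

where only $|x'-x|\in\{r,r+1\}$ contributes. In each term one part, say $A$, has moved by at least $r$. The spectral theorem for $H_B$ gives

$$
G'(x,x')=\int\langle x_A|(H_A-z+\lambda)^{-1}|x'_A\rangle\,d\mu(\lambda),
$$

with a complex measure $\mu$ of total variation at most one. The coordinates of $x$ lie in $[-\Lambda_{k-1},\Lambda_{k-1}]$, and the induction hypothesis holds at every real energy. Hence $|G'(x,x')|\le e^{-\ell}$. Since $2k(2r+3)^ke^{-\ell}\le\frac12$, this proves (10).

Next we surround $y$ by a thick shell on which (10) holds. Call a site $a$ a *barrier* if $|\Phi(a)-E|\ge\ell^3\sqrt r$. By (C), each coordinate $y_i$ has barriers $a_i<y_i<b_i$ within distance $R_k/2$.

Put $w=2\ell(r+1)$. Suppose that some coordinate of $x$ is within $w+1$ of a barrier $a$, and that $x$ is not split. Then $|x_i-(a+i-1)|\le12\ell r$ for all $i$. By (B), $|W(x)-\Phi(a)|\le C\ell^2\sqrt r$, so $x$ is forbidden.

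Now let $\chi$ be the indicator of $\{x:a_i\le x_i\le b_i\text{ for all }i\}$. Every configuration on the inner or outer boundary of this set has a coordinate within one site of a barrier. Starting there, we can apply (10) successively $2\ell$ times. Indeed, that coordinate stays within $w+1$ of the barrier, and the configuration stays within $R_k/2+w+1<R_k-r-1$ of $y$. Hence $|\psi|\le4^{-\ell}T$ on the boundary. Finally, (9) and $\|(H_g-z)^{-1}\|\le T$ give

$$
|\psi(y)|\le T\cdot2k\,(R_k+3)^k\cdot4^{-\ell}T\le e^{-\ell}.\qquad\square
$$

**From the Green function to the imbalance.** Put $R=R_n+2$. Let $y$ be the initial configuration of a group of size $k\le n$, and let $|x-y|\ge R$. With $G_0=(W-z)^{-1}$ we have

$$
G=G_0-G_0KG_0+G_0KGKG_0 .
$$

The first two terms vanish between $x$ and $y$. The Lemma and the symmetry of $G$ thus give

$$
|G(x,y)|\le\frac{4n^2e^{-\ell}}{|W(x)-z|\,|W(y)-z|}.
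$$

By the Cauchy-Schwarz inequality, the integral of the right side over $E$ is at most $4\pi n^2Te^{-\ell}$. Fourier inversion yields

$$
|\langle x|e^{-iH_gt}|y\rangle|\le\frac{e^{t/T}}{2\pi}\int|G(x,y)|\,dE\le e^{-\ell+o(\ell)},\qquad0\le t\le T.\tag{11}
$$

Divide the initial singlons into groups at all gaps larger than $2R+4$. By (A), each group has at most $n$ members. For each group let $\psi_g(t)=\chi_ge^{-iH_gt}|y_g\rangle$, where $\chi_g$ restricts to distance at most $R$ from its initial configuration $y_g$. By (11),

$$
\|(i\partial_t-H_g)\psi_g\|=\|[K,\chi_g]e^{-iH_gt}|y_g\rangle\|\le e^{-\ell+o(\ell)}.
$$

On the support of $\bigotimes_g\psi_g$ different groups are never adjacent, so $H_\infty$ acts as $\sum_gH_g$. By Duhamel's formula, this product differs in norm from the exact state by at most $TMe^{-\ell+o(\ell)}\le s$.

In the product state no singlon moves farther than $R$. If no singlon starts within distance $R$ of sites 0 and 1, these sites therefore keep their initial occupations. The contrary event has probability at most $(2R+2)s\le Cs^{3/4}$. Adding the exceptional probabilities, and using $\rho\ge2p$, proves Result 1.

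**Dilute doublons: a barrier without doublons.** Let $h$ be the single-particle Hamiltonian, with real normalized eigenfunctions $\varphi_a$ and eigenvalues $E_a$. For Diophantine $\beta$ and $\Delta>2$, its spectrum is pure point and simple for almost every $\phi$. Jitomirskaya and Krüger [19] proved that, for some $\gamma>0$,

$$
\mathbb E\,\Gamma(x,y)\le Ce^{-\gamma|x-y|},\qquad\Gamma(x,y)=\sum_a|\varphi_a(x)\varphi_a(y)|.\tag{12}
$$

Note that $|\langle x|e^{-iht}|y\rangle|\le\Gamma(x,y)\le1$ for all $t$.

We work with a finite cloud; no estimate will depend on its size. Regard the singlons as spinless fermions, and write $\hat X$ for the second quantization of a one-particle operator $X$. Then $\|\hat X\|\le\|X\|_1$, the trace norm, and

$$
H_\infty=\hat h+Y,
$$

where the diagonal operator $Y$ is twice the sum of $V$ over the doublon positions.

In this part $\ell\ge2$ is a free integer parameter. Let $\chi_\ell$ project on the window $[-\ell,\ell]$, and put $X_\ell=\chi_\ell X\chi_\ell$. Let $N^0$ be the initial value of $N(0)$, and let $Z$ project on $|N(-\ell-1)-N^0|\le7\ell$. Call the initial configuration *clear* if it has no doublon in $[-20\ell,20\ell]$. We assume this for now.

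Since the odd sites start empty, all labels with $|m+N^0|\le9\ell$ belong to holes. On the range of $Z$, all labels in the window satisfy $|m+N^0|\le8\ell$, so the window contains no doublon.

Fix the singlon configuration outside the window and the number of singlons inside it. Within such a sector, $Y$ varies by at most $C\ell$. If the sector lies in the range of $Z$, then $Y$ is constant on it. Thus every number-conserving operator $A$ on the window satisfies

$$
[Y,A]=(1-Z)[Y,A](1-Z),\qquad\|[Y,A]\|\le C\ell\|A\|.\tag{13}
$$

Let $\theta$ project on the sites $x\le0$. We use the one-particle operators

$$
B(u)=e^{ihu}\theta e^{-ihu}-\theta,\qquad P(u)=e^{ihu}|x\rangle\langle x|e^{-ihu},\quad x\in\{0,1\}.
$$

Let $\Xi$ be the sum of $\Gamma(x',y)$ over $|y|\ge\ell$ and over those $x'$ that either belong to $\{0,1\}$ or lie on the opposite side of the bond $(0,1)$ from $y$. By (12), $\mathbb E\,\Xi\le Ce^{-\gamma\ell}$. Since $B=e^{ihu}[\theta,e^{-ihu}]$, and both operators are self-adjoint,

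$$
\|X-X_{\ell-1}\|_1\le2\|X(1-\chi_{\ell-1})\|_1\le2\Xi\qquad\text{for }X=B(u),\,P(u).
$$

The expression $[h,X]_\ell-[h,X_\ell]$ is linear in $X$ and vanishes when $X=X_{\ell-1}$. Its trace norm is therefore at most $8\|h\|\Xi$ for these two choices of $X$. Define

$$
Q(u)=\hat\theta+\widehat{B_\ell(u)},\qquad A(u)=\widehat{P_\ell(u)},\qquad\mathcal D=\partial_u-i[\hat h,\,\cdot\,].
$$

The untruncated operators solve the free Heisenberg equation, so

$$
\|\mathcal DQ\|+\|\mathcal DA\|\le C\Xi.\tag{14}
$$

The operator $Q(u)$ equals $N(-\ell-1)$ plus a number-conserving window operator with spectrum in $[0,2\ell+1]$. Choose a smooth function $0\le f\le1$ that equals one on $[-3,3]$ and vanishes outside $[-4,4]$. Put $F(u)=f\big((Q(u)-N^0)/\ell\big)$. It has three properties:

- $F(u)$ leaves the initial state unchanged.
- $F(u)=F(u)Z$, and hence $[Y,F(u)]=0$.
- $\|\mathcal DF\|\le C\Xi$. This follows from (14), the Fourier representation of $f$, and $\|\mathcal De^{i\alpha Q}\|\le|\alpha|\,\|\mathcal DQ\|$.

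The expectation of $F(t-u)$ in the state at time $u$ thus starts at one and changes at a rate of at most $C\Xi$. At $u=t$ we have $Q(0)=N(0)$, and we obtain

$$
\langle1-Z\rangle_t\le Ct\,\Xi,\qquad\text{Prob}_t\big(|N(0)-N^0|>4\ell\big)\le Ct\,\Xi.\tag{15}
$$

**Imbalance and transport with dilute doublons.** Differentiate the expectation of $A(t-u)$ in the same way. By (13)–(15) and $\|A\|\le1$, its rate of change is at most $C(1+\ell t)\Xi$. At $u=t$ it is the singlon density on site $x$. At $u=0$ it is within $2\Xi$ of the density $n^{\rm free}_x(t)$ of freely evolving singlons. By (15), a doublon occupies site $x$ with probability at most $Ct\Xi$. For a clear configuration we conclude that

$$
|\langle n_x(t)\rangle-n_x^{\rm free}(t)|\le C\ell(1+t)^2\,\Xi.
$$

A configuration fails to be clear with probability at most $21\ell p$, and the difference is then at most 2. Choose $\ell=2+\lceil\gamma^{-1}\ln[(2+t)^2/p]\rceil$. The averaged difference is then at most $Cp\ell$.

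As the cloud size tends to infinity, $\mathbb E(n_0^{\rm free}-n_1^{\rm free})$ tends to $s\,\mathcal I_0(t)$, where

$$
\mathcal I_0(t)=\sum_y(-1)^y\,\mathbb E|\langle y|e^{-iht}|0\rangle|^2.\tag{16}
$$

Since $\rho-s=2p$, this proves (5).

For part (ii), we may take the given bond next to the origin. Choose $\ell=2+\lceil2\gamma^{-1}\ln t\rceil$, and consider the centers $42\ell i$ with $1\le i\le\lceil(1-p)^{-21\ell}\ln t\rceil$. These are independently clear, each with probability at least $(1-p)^{21\ell}$. Except with probability $1/t$, at least one is clear.

Let $x_*$ be the first clear center. It is independent of $\phi$, so we can apply (15) around $x_*$ and average over the phase. Except with probability $Cte^{-\gamma\ell}\le C/t$, the count $N(x_*)$ has changed by at most $4\ell$. All labels that have crossed $x_*$ are then holes. The number of atoms to the left of the given bond has therefore changed by at most $4\ell+2x_*+2\le Ct^{Cp}\ln^2t$. This completes the proof of Result 2.

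**Stationary imbalance of the non-interacting chain.** Expand (16) in eigenfunctions. By (12) and dominated convergence, its average over $[t,t+T']$ converges as $T'\to\infty$, uniformly in $t$, to $\bar{\mathcal I}_0=S(\pi)$. Here

$$
S(q)=\sum_ye^{iqy}\,\mathbb E\sum_a\varphi_a(0)^2\varphi_a(y)^2
$$

is continuous in $q$. We bound it from below by an argument of Mazur type [20].

For Diophantine $\beta$ and $\Delta>2$, the spectrum $\Sigma$ of $h$ is homogeneous in the sense of Carleson [21]. Its logarithmic capacity is $\Delta/2$, by the Thouless formula and the fact that the Lyapunov exponent equals $\ln(\Delta/2)$ on $\Sigma$ [22]. Homogeneous sets are regular Parreau-Widom sets, and their Chebyshev polynomials obey the Totik-Widom bound [23]. Consequently there are monic polynomials $T_l$ of every degree $l$ with

$$
\max_\Sigma|T_l|\le C(\Delta/2)^l .
$$

Define

$$
g_y=e^{-il(2\pi\beta y+\phi)},\qquad b_a=\sum_y\varphi_a(y)^2g_y,\qquad\langle F\rangle_*=\mathbb E\sum_a\varphi_a(0)^2F_a .
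$$

Let $F_a$ be $\bar b_a$ or a function of $E_a$. Both are unchanged when the origin and the phase are shifted together. Shifting the origin to $y$ in each term of $b_a$ then gives $\langle Fb\rangle_*=\langle Fg_0\rangle_*$. The two choices of $F$ yield

$$
\langle|b|^2\rangle_*=S(2\pi l\beta),\qquad\langle T_l(E)\,b\rangle_*=\mathbb E\big[e^{-il\phi}\langle0|T_l(h)|0\rangle\big]=(\Delta/2)^l .
$$

The last equality holds because only the term $V_0^{\,l}$ contains the harmonic $e^{il\phi}$. The Cauchy-Schwarz inequality gives $S(2\pi l\beta)\ge C^{-2}$ for all $l\geq1$. These wave numbers are dense modulo $2\pi$, so $\bar{\mathcal I}_0\ge C^{-2}>0$.

**Finite interaction strength.** Write $H=H_\infty+UN_d+K_++K_-$, where $N_d$ is the doublon number and $K_\pm$ changes it by $\pm1$. The operator $N_d$ commutes with $H_\infty$ and with all densities. In the frame rotating with $UN_d$, the generator is

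$$
H_\infty+e^{iUt}K_++e^{-iUt}K_- .
$$

Its local terms are bounded independently of $U$. Restricting both evolutions to $L=C(1+t+\ln|U|)$ sites therefore changes the densities on sites 0 and 1 by at most $C/|U|$.

On these sites $\|H_\infty\|$ and $\|K_\pm\|$ are at most $CL$. The rotating-frame propagator $\mathcal U$ satisfies

$$
e^{iH_\infty t}\,\mathcal U(t)-1=-i\int_0^te^{iH_\infty u}\big(e^{iUu}K_++e^{-iUu}K_-\big)\,\mathcal U(u)\,du .
$$

Integrating the factors $e^{\pm iUu}$ by parts bounds the norm of the right side by $C(L+L^2t)/|U|$. This proves Result 3.

## References

1. M. Schreiber et al., Science **349**, 842 (2015); arXiv:1501.05661.
2. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
3. W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.
4. D. S. Borgnia et al., arXiv:2612.43760.
5. W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.
6. W. De Roeck et al., arXiv:2408.04338.
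7. V. Mastropietro, arXiv:1604.08264.
8. Y. Sun, arXiv:2611.34827.
9. L. N. Bulaevskii, E. L. Nagaev and D. I. Khomskii, Sov. Phys. JETP **27**, 836 (1968).
10. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
11. Y. Bar Lev, D. R. Reichman and Y. Sagi, arXiv:1607.04652.
12. G. Lemut, M. Mierzejewski and J. Bonča, Phys. Rev. Lett. **119**, 246601 (2017); M. S. Bahovadinov et al., arXiv:2102.13215.
13. V. Chulaevsky and Y. Suhov, Math. Phys. Anal. Geom. **12**, 117 (2009); M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009).
14. U. Krause, T. Pellegrin, P. W. Brouwer, D. A. Abanin and M. Filippone, arXiv:1911.11711.
15. W. De Roeck, F. Huveneers and S. Olla, arXiv:1909.07322; B. Nachtergaele and J. Reschke, arXiv:1906.10167.
16. H. P. Lüschen et al., Phys. Rev. Lett. **119**, 260401 (2017).
17. I. V. Protopopov and D. A. Abanin, arXiv:1808.05764.
18. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).
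19. S. Jitomirskaya and H. Krüger, Commun. Math. Phys. **322**, 877 (2013); arXiv:1208.2674.
20. P. Mazur, Physica **43**, 533 (1969).
21. M. Leguil, J. You, Z. Zhao and Q. Zhou, arXiv:1712.04700.
22. J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).
23. P. W. Jones and D. E. Marshall, Ark. Mat. **23**, 281 (1985); J. S. Christiansen, B. Simon and M. Zinchenko, Invent. Math. **208**, 217 (2017).
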